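\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title[Convergence with analytic reactions]{Convergence for reaction-diffusion equations with analytic reactions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Du and Matano proved that bounded nonnegative solutions of $u_t=u_{xx}+f(u)$ with compactly supported initial data converge. Du and Pol\'a\v cik obtained the same conclusion in $\R^N$ under a nondegeneracy condition on zeros of $f$. We show that for real analytic $f$ no such condition is needed when $N\notin\{3,4,6\}$: every bounded nonnegative solution with compactly supported data, radial or not, converges to a constant or to a single radially decreasing ground state of finite energy. When $N\in\{3,4,6\}$, we exclude only zeros of the Sobolev order $(N+2)/(N-2)$ with a positive leading coefficient. A sharp threshold theorem follows. The main difficulty comes from degenerate zeros above which $f$ is positive, since they may carry slowly decaying ground states and continua of ground states. We treat them by a weighted energy around a moving background, analytic continuation, and an energy inequality near slowly decaying states.
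\end{abstract}
\maketitle

\section{Introduction}

We study the large time behavior of nonnegative solutions of
\begin{equation}\label{eq:PDE}
 u_t=\Delta u+f(u),\quad x\in\R^N,\ t>0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $f(0)=0$ and $u_0$ has compact support. Aronson and Weinberger \cite{AW} found conditions for spreading and for vanishing. The remaining question is whether every bounded solution settles down to one stationary solution.

On the line the answer is known. After the work of Zlato\v s \cite{Zlatos} on sharp thresholds, Du and Matano \cite{DM} proved convergence for every locally Lipschitz $f$. Lou and Zhou \cite{LZ} obtained a general convergence theorem for the porous medium equation with reaction. Both proofs count zeros. Zhou \cite{Zhou} used the radial zero number to treat the porous medium equation with a combustion reaction in $\R^N$. His data are radial, and for $N\ge3$ he assumes that no nonconstant radial stationary solution tends to the ignition temperature.

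For nonradial data there is no zero number. Busca, Jendoubi and Pol\'a\v cik \cite{BJP} proved convergence of spatially localized solutions when $f'(0)<0$; see also \cite{Pol,Res}. The most general published result we know is that of Du and Pol\'a\v cik \cite{DP}, who proved convergence of all bounded solutions under a nondegeneracy condition on a certain set of zeros of $f$. Muratov and Zhong \cite{MZ} allowed degenerate zeros for radially decreasing data. To obtain convergence to a single ground state they assumed that the set of ground states is totally disconnected, and they mentioned analyticity of $f$ as a possible substitute.

On bounded domains, analyticity implies convergence by Simon's theorem \cite{Simon}. In $\R^N$ it does not suffice: for $f(u)=u^p$ with $p$ and $N$ large, there are bounded nonconvergent solutions with decaying data \cite{PY}. Our aim is to show that analyticity and compact support together do give convergence, apart from one borderline case. Let $N\ge2$, and put $p_S=(N+2)/(N-2)$ for $N\ge3$.

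\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[label=(F\arabic*)]
\item $f$ is real analytic on an open interval containing $[0,\infty)$, $f(0)=0$, and $f\not\equiv0$.
\item If $N\in\{3,4,6\}$, there is no $z\ge0$ such that $f(z+s)=\alpha s^{p_S}+O(s^{p_S+1})$ as $s\to0$ with $\alpha>0$.
\end{enumerate}
\end{assumption}

The number $p_S$ is an integer only for $N=3,4,6$. In every other dimension, $f$ is an arbitrary nonzero analytic function vanishing at $0$. We let $\mathscr X$ be the set of nonzero, nonnegative, compactly supported functions in $L^\infty(\R^N)$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and let $u$ be a bounded global solution of \eqref{eq:PDE} with $u_0\in\mathscr X$. There is a zero $\gamma\ge0$ of $f$ for which one of the following holds as $t\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $u(x,t)\to\gamma$.
\item $u(x,t)\to\gamma+U(|x-x_0|)$, where $x_0$ belongs to the convex hull of $\operatorname{supp}u_0$, the limit is a stationary solution, and
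\[
 U'(r)<0\quad(r>0),\qquad U(\infty)=0,\qquad \nabla U\in L^2(\R^N).
\]
\end{enumerate}
The convergence is uniform on $\{|x|\le ct\}$ for some $c>0$. If $\gamma=0$, it is uniform in $\R^N$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
Suppose that Assumption~\ref{ass} holds. Let $u_1,u_2$ be bounded global solutions with distinct initial data $u_{1,0}\le u_{2,0}$ in $\mathscr X$, and let $\gamma_1\le\gamma_2$ be their levels in Theorem~\ref{thm:main}. If the limit of $u_1$ is not constant, then $\gamma_1<\gamma_2$.
\end{theorem}

Thus, in a strictly increasing family of data, the parameters with a given level form an interval, and only its largest element can give a nonconstant limit.

The theorems apply, for example, to $u^2(u-\theta)(1-u)$ with $0<\theta<1$ in every dimension, to $u^p(1-u)$ for every integer $p\ne p_S$, and to $u(1-u)^2(2-u)$ when $N\ne6$. We do not know whether (F2) can be removed. It is used only at the level $\gamma$ selected by the solution. Our results do not cover degenerate diffusion or nonanalytic reactions, such as those of combustion type.

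We now describe the proof. We first identify the level $\gamma$ that $u$ approaches far from the origin, and show that it invades lower levels at a positive speed. Write $f(\gamma+s)=\alpha s^p+O(s^{p+1})$. If $\alpha>0$ and $p>p_S$, there may be a continuum of slowly decaying stationary solutions above $\gamma$. We exclude them from the $\omega$-limit set by a variant of the weighted energy of Giga and Kohn \cite{GK}; for the pure power equation this use of the energy appears in \cite{BS,Souplet}. When $\gamma>0$, the invading front leaves a deficit of the critical size $t^{-1/(p-1)}$, and the energy has to be taken around this moving background.

Next we show that the finite energy ground states form a countable set. A continuum would have constant energy and could be continued analytically until it reaches a contradiction. When $p<p_S$, the continuation might end at a slowly decaying ground state. We prove that stationary solutions near such a state have strictly smaller energy. The same inequality controls a solution of \eqref{eq:PDE} near that state, up to distances of order $\sqrt t$. An energy argument then shows that $u$ approaches the translates of one profile.

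Finally, we prove that the center converges, although the linearized operator may have no spectral gap. We divide the nonradial part of $u$ by its size on a fixed ball and pass to the limit, in the spirit of the normalization in \cite{Zhou}. A Liouville theorem shows that the speed of the center is $O(t^{-1-\eps})$.

Section~\ref{sec:prelim} contains comparison lemmas, and Section~\ref{sec:level} determines $\gamma$. Section~\ref{sec:super} treats the case $p>p_S$. Stationary solutions are studied in Section~\ref{sec:stat}. Sections~\ref{sec:quasi} and~\ref{sec:center} prove Theorem~\ref{thm:main}, and Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $u$ is as in Theorem~\ref{thm:main} and $\operatorname{supp}u_0\subset B_{R_0}$. We put $M=\sup u$, $F(s)=\int_0^sf$ and $\jx=(1+|x|^2)^{1/2}$. We fix a smooth radially nonincreasing function $\chi\ge0$, equal to one on $B_{1/2}$ and supported in $B_1$, and set $\chi_\rho(x)=\chi(x/\rho)$. The letters $c,C$ denote positive constants that may change from line to line.

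We use the reflection argument of Jones \cite{Jones}. Let $\Sigma$ be an open half-space disjoint from $\operatorname{supp}u_0$, and let $x^*$ be the reflection of $x$ in $\partial\Sigma$. Comparison in $\Sigma$ gives
\begin{equation}\label{eq:reflect}
 u(x,t)\le u(x^*,t)\qquad(x\in\Sigma,\ t>0).
\end{equation}
The hyperplane bisecting $x$ and $y$ lies at distance at least $(|y|-|x|)/2$ from the origin. Hence
\begin{equation}\label{eq:mono}
 u(y,t)\le u(x,t)\qquad\text{whenever }|y|\ge|x|+2R_0.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $y'=f(y)$ with $0\le y\le M+1$ on $[0,\tau]$. If $u(\cdot,t_0)\ge y(0)$ on $B_\rho$, then
\[
 u(x,t_0+\tau)\ge y(\tau)-Ce^{C\tau-(\rho-|x|)/\sqrt N}\qquad(|x|<\rho),
\]
where $C$ depends only on $f$, $M$ and $N$.
\end{lemma}

\begin{proof}
Let $K$ be a Lipschitz constant of $f$ on $[0,M+1]$ and $d=\rho-|x|$. For $z\in B_d(x)$, compare $y(t)-u(z,t_0+t)$ with $2(M+1)e^{(K+1)t-d/\sqrt N}\sum_i\cosh(z_i-x_i)$.
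\end{proof}

The next lemma uses the subsolution of \cite{AW}.

\begin{lemma}\label{lem:spread}
Suppose that $q>0$, $f(q)>0$, and $F(s)<F(q)$ for $0\le s<q$. There are $\rho,c>0$ such that, if $u(\cdot,t_0)\ge q$ on $B_\rho$ for some $t_0$, then $u\ge q$ on $\{|x|\le ct\}$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\phi''+4c\phi'+f(\phi)=0$, $\phi(0)=q$, $\phi'(0)=0$. For $c=0$, and hence for small $c>0$, $\phi$ decreases to zero at a finite point $z_0$. Extend $\phi$ by $q$ on $(-\infty,0)$ and by zero on $(z_0,\infty)$. If $R\ge(N-1)/(2c)$, then $\phi(|x|-R-2c(t-t_0))$ is a subsolution. Take $\rho=R+z_0$.
\end{proof}

\section{The level at infinity}\label{sec:level}

Define
\[
 \gamma=\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{|x|\ge R}u(x,t).
\]
For each $\eps>0$, we have $u<\gamma+\eps$ when $|x|$ and $t$ are both large. By \eqref{eq:mono}, for each $q<\gamma$ and $\rho>0$, we have $u(\cdot,t)\ge q$ on $B_\rho$ at arbitrarily large times.

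\begin{proposition}\label{prop:level}
We have $f(\gamma)=0$ and $F(s)<F(\gamma)$ for $0\le s<\gamma$.
\end{proposition}

\begin{proof}
We may assume $\gamma>0$. If $f(\gamma)>0$, apply Lemma~\ref{lem:ode} with $\tau=1$ and $y(0)$ slightly below $\gamma$. Then $u$ exceeds a fixed level above $\gamma$ on arbitrarily large balls at arbitrarily large times, which is impossible. So $f(\gamma)\le0$, and it suffices to prove the inequality for $F$.

Suppose that it fails. Let $\beta$ be the largest point of $[0,\gamma)$ at which $F$ attains its maximum over $[0,\gamma]$. It exists by analyticity. Then $f(\beta)=0$ and $F<F(\beta)$ on $(\beta,\gamma)$. We claim that there are $T$ and bounded numbers $\eta_\ell>0$ such that, as $\ell\to\infty$,
\begin{equation}\label{eq:eta}
 u\le\gamma+\eta_\ell\quad(|x|\ge\ell,\ t\ge T),\qquad
 \max_{[\gamma,\gamma+\eta_\ell]}F\le F(\beta)+o(1/\ell).
\end{equation}
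If $F\le F(\beta)$ on a right neighborhood of $\gamma$, a small constant $\eta_\ell$ works. Otherwise $F(\gamma)=F(\beta)$, and $f$ is positive on both sides of $\gamma$. Thus $\gamma$ is a zero of even order $p$. Choose $\eta\in(0,1/2)$ with $f>0$ on $(\gamma,\gamma+2\eta]$, and $R,T$ with $u<\gamma+\eta$ for $|x|\ge R$, $t\ge T$. Put $\eta_\ell=(C_1/\ell)^{1/(p-1)}$. The solution of $y'=f(y)$ starting at $\gamma+\eta_\ell$ reaches $\gamma+2\eta$ within time $C\ell/C_1$. If the first inequality in \eqref{eq:eta} failed, with $C_1$ and $\ell$ large, then \eqref{eq:mono} and Lemma~\ref{lem:ode} would give $u\ge\gamma+\eta$ on $B_{\ell/2}$ at a later time. This is impossible. The second inequality holds because $\eta_\ell^{p+1}=o(1/\ell)$.

Fix $\beta<\beta_1<\beta_2<\gamma$ and a smooth nondecreasing function $\kappa$, equal to zero below $\beta_1$ and to one above $\beta_2$. With $\eps>0$ to be chosen, define
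\[
 P(s)=\bigl(2F(\beta)-2F(s)+\eps\kappa(s)/\ell\bigr)^{1/2},\qquad
 \phi'(r)=-P(\phi(r)),\quad\phi(\ell)=\gamma+\eta_\ell.
\]
For large $\ell$, we have $P^2\ge\eps/(2\ell)$ on $[\beta_1,\gamma+\eta_\ell]$. So $\phi$ reaches $\beta_1$ before $r=2\ell$, and it tends to $\beta$ at infinity. Moreover,
\[
 \phi''+\frac{N-1}r\phi'+f(\phi)=\frac{\eps\kappa'(\phi)}{2\ell}-\frac{N-1}rP(\phi).
\]
Since $P\ge c$ on $[\beta_1,\beta_2]$, the right side is nonpositive if $\eps$ is small, independently of $\ell$. Also $P(s)\le Cs$, so $\phi(r)\ge\gamma e^{-Cr}$. The function $u(\cdot,T)$ has Gaussian decay, and hence lies below $\phi(|x|)$ on $\{|x|\ge\ell\}$ for large $\ell$. Comparison gives $u\le\phi(|x|)$ there for all $t\ge T$. Thus $\gamma\le\beta$, a contradiction.
\end{proof}

From now on we write
\[
 v=u-\gamma,\qquad g(s)=f(\gamma+s)=\alpha s^p(1+O(s)),\qquad G(s)=\int_0^sg,
\]
with $\alpha\ne0$ and an integer $p\ge1$. If $\gamma>0$, then $g>0$ just to the left of $0$. Hence $p$ is odd if $\alpha<0$ and even if $\alpha>0$. If $\gamma=0$, the case $p=1$, $\alpha>0$ does not occur. Indeed, a small multiple of the first Dirichlet eigenfunction of any large ball would grow to a fixed height below $u$, forcing $\gamma>0$. By (F2), four cases remain:
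\begin{enumerate}[label=(\Alph*)]
\item $\alpha<0$;
\item $\alpha>0$, $p\ge2$, and either $N=2$ or $p\le N/(N-2)$;
\item $\alpha>0$ and $N/(N-2)<p<p_S$, that is, $(N,p)=(3,4)$ or $(5,2)$;
\item $\alpha>0$, $N\ge3$ and $p>p_S$.
\end{enumerate}
Put $\nu=2/(p-1)$ if $p\ge2$, and $\nu=N$ if $p=1$.

Fix a small $\eps_0>0$ and let $I_0=[-\eps_0,\eps_0]\cap[-\gamma,\infty)$. On $I_0$, $|g(s)|$ is comparable to $|s|^p$. There $g$ is decreasing in case (A), and nonnegative and convex in the other cases. If $\gamma>0$, we choose $\eps_0<\gamma$ so that Lemma~\ref{lem:spread} applies to $q=\gamma-\eps_0$, and define the background $-\zeta(t)$ by
\[
 \zeta'=-g(-\zeta),\qquad\zeta(0)=\eps_0.
\]
For $p\ge2$ and $t\ge1$, the functions $\zeta$ and $t|\zeta'|$ are comparable to $t^{-\nu/2}$. If $\gamma=0$, we put $\zeta\equiv0$.

\begin{lemma}\label{lem:bounds}
There is $c_1>0$ such that, for all large $t$,
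\begin{gather}
 v\le C(\jx^{-\nu}+t^{-\nu/2})\quad(x\in\R^N),\qquad v\ge-Ct^{-\nu/2}\quad(|x|\le c_1t),\label{eq:rough}\\
 |v|+\jx|\nabla v|+\jx^2(|v_t|+|g(v)|)\le C\jx^{-\nu}\quad(|x|\le\sqrt t).\label{eq:scale}
\end{gather}
\end{lemma}

\begin{proof}
The lower bound is trivial if $\gamma=0$. Otherwise Lemma~\ref{lem:spread} gives $v\ge-\eps_0$ for $|x|\le ct$, $t\ge T$. Let $\ell(x)=T+\jx/c$. Since $|\zeta''|\le C|\zeta'|$ and $\nabla\ell,\Delta\ell$ are bounded, $-\zeta(\theta(t-\ell(x)))$ is a subsolution in $\{t>\ell(x)\}$ for small $\theta>0$. It equals $-\eps_0$ on the boundary, and the lower bound follows.

Choose $R,T$ with $v\le\eps_0$ for $|x|\ge R$, $t\ge T$. In case (A) with $p\ge2$, the function $C|x|^{-\nu}+C(t-T+1)^{-\nu/2}$ is a supersolution of $v_t=\Delta v-cv_+^p$ there. If $p=1$, we use $C|x|^{-n}+Ce^{-c(t-T)}$, with any $n>0$ and $R$ large.

For $\alpha>0$ we use Kaplan's argument \cite{Kaplan}. Let $\rho=|x_1|$ be large, $t_1\ge\rho^2$, and $D=B_{\rho/4}(x_1/2)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $D$ with integral one, and put $y(t)=\int_Dv\varphi$. For $t\ge t_1$, we have $-C\rho^{-\nu}\le v\le\eps_0$ on $\overline D$. By Jensen's inequality,
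\[
 y'\ge-C\rho^{-2}|y|-C\rho^{-\nu-2}+c|y|^p.
\]
Since $y$ does not blow up, $y(t_1)\le C\rho^{-\nu}$. By \eqref{eq:mono}, $v(x_1,t_1)\le y(t_1)$. This proves the upper bound for $|x|\le\sqrt t$, and \eqref{eq:mono} extends it to $\R^N$.

For $p\ge2$, \eqref{eq:scale} follows from interior estimates on cylinders of size $|x|/4$. For $p=1$, \eqref{eq:rough} holds with every exponent, and estimates on unit cylinders suffice.
\end{proof}

\section{Exclusion of slow decay in the supercritical case}\label{sec:super}

In this section we assume case (D). Put $w=v+\zeta$. Then
\[
 w_t=\Delta w+h(t,w),\qquad h(t,w)=g(w-\zeta)-g(-\zeta),\qquad H(t,w):=\int_0^wh(t,z)\,dz.
\]

\begin{lemma}\label{lem:w}
For all large $t$,
\[
 w\ge-Ct^{-1-\nu/2}(|x|+\sqrt t)\quad(|x|\le c_1t),\qquad
 w\le Ct^Ce^{-|x|^2/(8t)}\quad(|x|\ge\sqrt t).
\]
\end{lemma}

\begin{proof}
The first bound is trivial if $\gamma=0$. Otherwise, where $w<0$ and $|x|\le c_1t$, convexity gives $(-w)_t\le\Delta(-w)+g'(-\zeta)(-w)$. Since $|\zeta'|'=g'(-\zeta)|\zeta'|$, the function $C|\zeta'(t)|(|x|^2+2Nt)^{1/2}$ is a supersolution of this linear equation. By \eqref{eq:rough}, it dominates $-w$ on $|x|=c_1t$ and at a fixed initial time.

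The function $w_+(\cdot,0)$ has compact support. Hence $w(x,T)\le C_Te^{-|x|^2/(8T)}$ for each $T>0$. Where $w>0$ and $|x|\ge\sqrt t$, \eqref{eq:rough} gives $h\le Cw/t$. Comparison with a multiple of $t^Ce^{-|x|^2/(8t)}$ proves the second bound.
\end{proof}

\begin{proposition}\label{prop:super}
There is $\mu'>\nu$ such that $v\le C\jx^{-\mu'}$ for $|x|\le\sqrt t$ and all large $t$.
\end{proposition}

\begin{proof}
Put $\beta=(N-2)/2-\nu>0$. Choose $\vartheta\in(0,1/4)$ and then $\mu$ such that
\[
 \vartheta(3+\nu)\le\tfrac12,\qquad(1-\vartheta)(1+\nu/2)\ge1,\qquad0<\mu-\nu\le\tfrac12\min\{\vartheta\beta,1\}.
\]
Let $S$ be large, $t_0=S^{1-\vartheta}$ and $t_0\le t\le S-1$. With $\tau=S-t$, $s=-\ln\tau$ and $\Gamma=\tau^{-N/2}e^{-|x|^2/(4\tau)}$, define
\[
 Y=\tau^\mu\int w^2\Gamma,\qquad
 \Psi=\tau^{1+\mu}\int\Bigl(\frac{|\nabla w|^2}2-H\Bigr)\Gamma+\frac\mu4Y.
\]
In the variables $(x/\sqrt\tau,s)$, the function $W=\tau^{\mu/2}w$ satisfies
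$W_s=\Delta W-\frac y2\cdot\nabla W-\frac\mu2W+\tau^{1+\mu/2}h$. Testing with $W_s$ and $W$ against $e^{-|y|^2/4}$ gives
\begin{equation}\label{eq:GK}
 \Psi_s\le\tau^{1+\mu}\int B\,\Gamma,\qquad Y_s=-4\Psi+2\tau^{1+\mu}\int D\,\Gamma,
\end{equation}
where $B=(1+\mu)H-\frac\mu2wh-\tau H_t$ and $D=wh-2H$.

\smallskip\noindent\emph{Step 1.} We estimate $B$ and $D$. For $v\in I_0$, convexity gives
\[
 H_t=|\zeta'|\bigl(g(v)-g(-\zeta)-g'(-\zeta)w\bigr)\ge0.
\]
Put $\theta=\mu/(\mu+2)\in(1/p,1)$. Choose $\eps\le\eps_0$ with $g(z)\le\theta zg'(z)$ on $[0,\eps]$, and $R$ such that $v\le\eps$ for $|x|\ge R$ and large $t$. For $-\zeta\le z\le\eps$,
\[
 g(z)-g(-\zeta)\le\theta(z+\zeta)g'(z).
\]
For $z\ge0$ this follows from the choice of $\eps$. For $z<0$ it follows from convexity and $g'(z)\le0$. In other words, $h\le\theta wh_w$, and integration gives $(1+\mu)H\le\frac\mu2wh$. Since $h$ is convex in $w$, we conclude that $B\le0\le D$ where $w\ge0$ and $|x|\ge R$.

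Three regions remain. On $|x|\le R$, both $B$ and $D$ are bounded, because $S|\zeta'(t)|\le C$. Where $w<0$ and $|x|\le c_1t$, we have $B+|D|\le Cw^2/t$, and Lemma~\ref{lem:w} bounds the integral of this against $\Gamma$ by $CSt^{-3-\nu}$. On $|x|\ge c_1t$, we have $|B|+|D|\le CS$, and the mass of $\Gamma$ is at most $Ce^{-c\sqrt S}$. Therefore
\[
 \Psi_s\le\mathcal E,\qquad Y_s\ge-4\Psi-\mathcal E,\qquad
 \mathcal E:=C\tau^{1+\mu}\bigl(\tau^{-N/2}+St_0^{-3-\nu}\bigr).
\]
Our choice of exponents gives $1+\mu<N/2$ and $S^{2+\mu}t_0^{-3-\nu}\le1$. Hence $\int\mathcal E\,ds\le C$, uniformly in $S$.

\smallskip\noindent\emph{Step 2.} We show that $\Psi\le C$ on $[2t_0,S-1]$. The interval $[t_0,2t_0]$ has length at least $t_0/S$ in the variable $s$. On $|x|\le c_1t$, \eqref{eq:rough} gives $|D|\le C(\jx^{-2}+t^{-1})w^2$. Integrating the second identity in \eqref{eq:GK}, we obtain
\[
 \min_{[t_0,2t_0]}\Psi\le C+CS^{1+\mu}\sup_{t_0\le t\le2t_0}\int_{|x|\le c_1t}(\jx^{-2}+t^{-1})w^2\Gamma.
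\]
By Lemma~\ref{lem:w}, the set $\{w<0\}$ contributes at most $CS^{2+\mu}t_0^{-3-\nu}\le C$, and $w_+$ is negligible for $|x|\ge\sqrt t\ln t$. By \eqref{eq:rough}, the rest contributes at most
\[
 CS^{1+\mu-N/2}t_0^\beta(\ln S)^N=CS^{\mu-\nu-\vartheta\beta}(\ln S)^N\le C.
\]
Step 1 now gives the claim.

\smallskip\noindent\emph{Step 3.} Since $w$ is bounded, $Y\le C$ at $\tau=1$. Integrating $Y_s\ge-C-\mathcal E$ backward gives $Y\le C(1+\ln\tau)$ for $1\le\tau\le S/2$. Given $(x,t)$ with $4R_0+2\le|x|\le\sqrt t$, take $\tau=|x|^2$ and $S=t+\tau$. By \eqref{eq:mono}, $Y\ge c|x|^{2\mu}w_+(x,t)^2$. Since $v\le w$, any $\mu'\in(\nu,\mu)$ works.
\end{proof}

\section{Radial stationary solutions}\label{sec:stat}

\subsection{Decay and symmetry}
If $\nu\ge N-2$, put $a=\nu$. Otherwise fix $a,b$ with
\[
 \max\{\nu,(N-2)/2,N/p\}<a<N-2,\qquad0<b<\min\{\nu,2/p\}.
\]
In cases (C) and (D), fix $\eps_1>0$ so small that $|x|^{-a}$ and $|x|^{-b}$ are strict supersolutions of $\Delta\phi+c(x)\phi=0$ whenever $|c(x)|\le2p\alpha\eps_1^{p-1}|x|^{-2}$. An \emph{entire} solution is one defined for all $t\in\R$.

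\begin{lemma}\label{lem:tail}
Let $V\ge0$ be a bounded entire solution of $V_t=\Delta V+g(V)$. Suppose that, for $|x|\ge R$, we have $V\le\eps_0$ in case (A), or $V\le\eps_1|x|^{-\nu}$ in cases (C) and (D). Then
\begin{equation}\label{eq:tail}
 V+\jx|\nabla V|+\jx^2|g(V)|\le C\jx^{-a},
\end{equation}
where $C$ depends only on $g$, $N$, $R$ and $\sup V$.
\end{lemma}

\begin{proof}
We may increase $R$. In case (A), the supersolutions in Lemma~\ref{lem:bounds} give $V\le C|x|^{-\nu}$. If $a>\nu$, let $\Phi=C|x|^{-a}+\eps|x|^{-b}$, with $\Phi\ge V$ on $|x|=R$. The ratio $V/\Phi$ tends to zero at infinity, uniformly in $t$. If its supremum over $|x|\ge R$ exceeded one, a limit of time translates of $V$ would attain it at an interior point. This contradicts the strict supersolution property. Let $\eps\to0$ and use interior estimates as in Lemma~\ref{lem:bounds}.
\end{proof}

Consider the stationary equation
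\begin{equation}\label{eq:stat}
 \Delta\phi+g(\phi)=0.
\end{equation}

\begin{lemma}\label{lem:exterior}
In cases (A), (C) and (D), given $C_0$, the following holds for all large $R$. If $\phi_1,\phi_2\ge0$ solve \eqref{eq:stat} in $|x|>R$, with $\phi_1\le C_0|x|^{-a}$ there and $\phi_1\le\phi_2$ on $|x|=R$, then $\phi_1\le\phi_2$.
\end{lemma}

\begin{proof}
On $\{\phi_1>\phi_2\}$, the difference solves a linear equation. Its potential is nonpositive in case (A) and is $O(|x|^{-a(p-1)})=o(|x|^{-2})$ otherwise. Apply the maximum principle, after dividing by $|x|^{-b}$ in cases (C) and (D).
\end{proof}

In case (C), we put
\[
 \delta=2\nu+2-N,\qquad\lambda_0=\nu(N-2-\nu),\qquad L=(\lambda_0/\alpha)^{1/(p-1)}.
\]
Then $L|x|^{-\nu}$ solves $\Delta V+\alpha V^p=0$. The triple $(\nu,\delta,p\lambda_0)$ equals $(2/3,1/3,8/9)$ for $N=3$ and $(2,1,4)$ for $N=5$.

A \emph{ground state} is a positive radial solution $U$ of \eqref{eq:stat} in $\R^N$, with $U'(r)<0$ for $r>0$, that is either \emph{fast}, meaning $U\le Cr^{-a}$, or \emph{slow}, meaning that we are in case (C) and $r^\nu U\to L$. In both cases the energy
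\[
 E(U)=\int_{\R^N}e(U),\qquad e(\phi):=\tfrac12|\nabla\phi|^2-G(\phi),
\]
is finite, and Pohozaev's identity gives $E(U)=\frac1N\int|\nabla U|^2$.

\begin{lemma}\label{lem:dichotomy}
In case (C), let $0\le\phi\le C\jx^{-\nu}$ solve \eqref{eq:stat} and satisfy \eqref{eq:mono}. Then $|x|^\nu\phi$ tends to $0$ or to $L$ at infinity. In the first case $\phi$ satisfies \eqref{eq:tail}.
\end{lemma}

\begin{proof}
With $s=\ln|x|$, the function $y=|x|^\nu\phi$ is bounded with its derivatives, and
\[
 y_{ss}-\delta y_s+\Delta_{\mathbb S^{N-1}}y-\lambda_0y+\alpha y^p=O(e^{-\nu s}).
\]
Multiplying by $y_s$ gives $\int_0^\infty\!\int y_s^2<\infty$. So every limit of translates of $y$ is independent of $s$. By \eqref{eq:mono} it is constant, and hence equals $0$ or $L$. The set of limits is connected. The last assertion follows from Lemma~\ref{lem:tail}.
\end{proof}

Let $\omega$ be the set of limits in $C^2_{\loc}$ of $v(\cdot,t_n)$ with $t_n\to\infty$. It is nonempty, compact and connected, and each of its elements lies on an entire solution contained in $\omega$. By Lemma~\ref{lem:bounds}, Proposition~\ref{prop:super} and Lemma~\ref{lem:tail}, every $\phi\in\omega$ is nonnegative and
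\begin{equation}\label{eq:omega}
 \phi+\jx|\nabla\phi|+\jx^2|g(\phi)|\le C\jx^{-a_0},\qquad a_0>(N-2)/2.
\end{equation}
Here $a_0=a$ in cases (A) and (D), and $a_0=\nu$ in cases (B) and (C).

\begin{lemma}\label{lem:symmetry}
Let $\phi\in\omega$ be a nonzero solution of \eqref{eq:stat}. Then case (B) does not occur, and $\phi=U(|\cdot-\xi|)$ for a ground state $U$ and a point $\xi$ in the convex hull of $\operatorname{supp}u_0$.
\end{lemma}

\begin{proof}
The function $\phi$ is positive. In case (B), its spherical mean satisfies $(r^{N-1}\bar\phi')'\le-cr^{N-1}\bar\phi^p$ for large $r$, so that eventually $r^{N-1}\bar\phi'\le-c$. This is impossible if $N=2$. If $N\ge3$, it gives $\bar\phi\ge cr^{2-N}$. Since $p(N-2)\le N$, we then have $r^{N-1}\bar\phi'\to-\infty$ and $r^{N-2}\bar\phi\to\infty$. This contradicts \eqref{eq:omega}, because $\nu\ge N-2$.

In the other cases we use moving planes \cite{GNN} with Hardy's inequality, as in \cite{Terracini}. On $\Sigma_\lambda=\{x_1>\lambda\}$ put $w_\lambda=\phi(x^*)-\phi(x)$, and let $\lambda$ range over a bounded set. Where $w_\lambda<0$ and $|x|\ge R$ is large, $w_\lambda$ solves a linear equation with potential at most $c'|x-\lambda e_1|^{-2}$, for some $c'<N^2/4$. This follows from \eqref{eq:omega}, Lemma~\ref{lem:dichotomy} and $p\lambda_0<N^2/4$. The Hardy constant of $\Sigma_\lambda$ at a boundary point is $N^2/4$. Testing with the negative part of $w_\lambda$, which \eqref{eq:omega} permits, we find that $w_\lambda\ge0$ on $\Sigma_\lambda\cap B_R$ implies $w_\lambda\ge0$ on $\Sigma_\lambda$.

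Let $\lambda_*$ be the least number such that $w_\lambda\ge0$ for all $\lambda\ge\lambda_*$. It is finite because $\phi$ decays, and \eqref{eq:reflect} gives $\lambda_*\le\max\{x_1:x\in\operatorname{supp}u_0\}$. If $w_{\lambda_*}\not\equiv0$, the strong maximum principle, Hopf's lemma and the preceding paragraph allow us to decrease $\lambda_*$. Thus $\phi$ is symmetric about $x_1=\lambda_*$, and Hopf's lemma gives $\partial_1\phi<0$ in $\Sigma_{\lambda_*}$. Apply this in every direction.
\end{proof}

For a ground state $U$, let $\cL=\Delta+g'(U)$ and $\cQ(\phi)=\int|\nabla\phi|^2-g'(U)\phi^2$. We call a function \emph{mean-free} if its mean over every sphere centered at the origin is zero.

\begin{lemma}\label{lem:form}
We have $\cQ\ge0$ on smooth compactly supported mean-free functions. If $\phi$ is mean-free, $\cL\phi=0$, $\int\phi\nabla\chi=0$ and $\int_{B_\rho}\phi^2=o(\rho^2)$, then $\phi=0$.
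\end{lemma}

\begin{proof}
We have $\cL U'=(N-1)r^{-2}U'$. Writing $\phi=U'\psi$, we obtain
\[
 \cQ(\phi)=\int U'^2\Bigl(\psi_r^2+\frac{|\nabla_{\mathbb S^{N-1}}\psi|^2-(N-1)\psi^2}{r^2}\Bigr).
\]
This is nonnegative by the Poincar\'e inequality on the sphere. In the second assertion, $\cQ(\chi_\rho\phi)=\int|\nabla\chi_\rho|^2\phi^2\to0$. So $\psi$ is independent of $r$ and is a first spherical harmonic. Thus $\phi=\mathbf e\cdot\nabla U$ for some vector $\mathbf e$. Since $\int U'\chi'>0$, the orthogonality condition gives $\mathbf e=0$.
\end{proof}

\subsection{The subcritical case}
In this subsection we assume case (C). We use Quittner's theorem \cite{Quittner}: for $1<p<p_S$, the equation $V_t=\Delta V+V^p$ has no positive classical solution on $\R^N\times\R$.

\begin{lemma}\label{lem:liouville}
Let $V\ge0$ solve $V_t=\Delta V+\alpha V^p$ on $(\R^N\setminus\{0\})\times\R$. If $V$ is radially nonincreasing and $V\le\eps_1|x|^{-\nu}$ for $|x|<1/2$, then $V\equiv0$.
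\end{lemma}

\begin{proof}
Compare with $C|x|^{-b}+\eps|x|^{-a}$ on $0<|x|<1/4$, as in Lemma~\ref{lem:tail}, and let $\eps\to0$. We get $V\le C|x|^{-b}$. Since $b<N-2$ and $pb<2$, the singularity is removable, and Quittner's theorem applies.
\end{proof}

If $V$ is a radial solution of $\Delta V+\alpha V^p=0$, then $y(s)=r^\nu V-L$, with $s=\ln r$, satisfies
\begin{equation}\label{eq:EF}
 y''-\delta y'+j(y)=0,\qquad j(y):=\alpha(L+y)^p-\lambda_0(L+y).
\end{equation}
Here $j'(0)=2(N-2-\nu)>\delta^2/4$, so both characteristic roots at $y=0$ have real part $\delta/2$. This has the following consequence.
\begin{enumerate}[label=(S)]
\item If $\tau<\delta/2$ and $c(s)$ is sufficiently close to $j'(0)$ for all large $s$, then every nonzero solution of $y''-\delta y'+c(s)y=0$ satisfies $e^{-\tau s}(|y|+|y'|)\to\infty$ as $s\to\infty$.
\end{enumerate}
Applying (S) to $r^\nu(U_1-U_2)$, we see that there is at most one slow ground state.

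The next lemma says that an almost stationary function which leaves the slow ground state at a large radius has smaller energy. We use the trapezoidal error
\[
 \cT(z_1,z_2)=\tfrac12(g(z_1)+g(z_2))(z_1-z_2)-G(z_1)+G(z_2),
\]
which is bounded by $|z_1-z_2|^3$ times the maximum of $|g''|$ between $z_1$ and $z_2$.

\begin{lemma}\label{lem:slow}
Let $U$ be slow and $R_n\to\infty$. Let $v_n$ be $C^2$ functions that converge to $U$ locally uniformly, satisfy \eqref{eq:mono} with a fixed constant in place of $2R_0$, and have $\int v_n\nabla\chi=0$. Suppose that there are numbers $E_n$ and $C$ such that, for every $K\ge1$ and all large $n$,
\begin{gather*}
 |v_n|+\jx|\nabla v_n|\le C\jx^{-\nu}\ \text{ on }B_{KR_n},\qquad
 \Bigl|E_n-\int\chi_re(v_n)\Bigr|\le Cr^{-\delta}\quad(1\le r\le KR_n),\\
 \|\Delta v_n+g(v_n)\|_{L^2(B_{KR_n})}=o(R_n^{-1-\delta/2}).
\end{gather*}
If $\liminf R_n^\delta(E_n-E(U))\ge0$, then
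\[
 R_n^\delta(E_n-E(U))\to0,\qquad\sup_{B_{R_n}}\jx^\nu|v_n-U|\to0.
\]
\end{lemma}

\begin{proof}
Put $\phi_n=v_n-U$ and $F_n=\Delta v_n+g(v_n)$. Fix a small $\eps>0$, and let $\rho_n\le R_n$ be the largest radius with $\jx^\nu|\phi_n|\le\eps$ on $B_{\rho_n}$. Then $\rho_n\to\infty$. If $r_n\to\infty$ and $r_n\le\rho_n$, a subsequence of $r_n^\nu v_n(r_n\cdot)$ converges, locally uniformly away from the origin, to a radial solution of $\Delta V+\alpha V^p=0$ with $|V|\le C|x|^{-\nu}$.

\smallskip\noindent\emph{Step 1.} Put $\theta=2/(N+2)$, and fix $\tau$ with $\delta/(2+\theta)<\tau<\delta/2$. We claim that
\begin{equation}\label{eq:weighted}
 A_n(r):=r^{\nu-N/2}\|\phi_n\|_{L^2(B_r)}\le C(r/\rho_n)^\tau\qquad(1\le r\le\rho_n).
\end{equation}
Since $\nu<N/2$, $A_n$ is bounded. If \eqref{eq:weighted} fails, then along a subsequence the maximum of $(\rho_n/r)^\tau A_n(r)$ tends to infinity, and it is attained at some $r_n=o(\rho_n)$. The functions $\psi_n=r_n^\nu\phi_n(r_n\cdot)/A_n(r_n)$ satisfy
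\[
 \|\psi_n\|_{L^2(B_1)}=1,\qquad\|\psi_n\|_{L^2(B_\rho)}\le\rho^{N/2-\nu+\tau}\quad(1/r_n\le\rho\le\rho_n/r_n).
\]
They solve linear equations whose right sides have local $L^2$ norm $o((r_n/\rho_n)^{1+\delta/2})/A_n(r_n)=o(1)$. By $H^2$ estimates, a subsequence converges to a nonzero function $\psi$ with the same growth bound.

Suppose that $r_n$ is bounded. After a dilation, $\cL\psi=0$ in $\R^N$. Since $2\tau<\delta$, the mean-free part of $\psi$ vanishes by Lemma~\ref{lem:form}, and the radial part vanishes by (S).

Suppose that $r_n\to\infty$. The limit of $r_n^\nu v_n(r_n\cdot)$ corresponds to a solution of \eqref{eq:EF} with $|y|\le\eps$ on $\R$, which is zero by (S). Hence $\Delta\psi+p\lambda_0|x|^{-2}\psi=0$ away from the origin. Each spherical harmonic component of $\psi$ is a combination of two powers $r^\sigma$. In degree zero, $\operatorname{Re}\sigma=\delta/2-\nu$. In higher degrees, $\sigma\le-\nu-1$ or $\sigma\ge\delta+1-\nu$. Since $\operatorname{Re}\sigma\ne\tau-\nu$, the growth bounds at zero and at infinity force $\psi=0$. These contradictions prove \eqref{eq:weighted}.

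\smallskip\noindent\emph{Step 2.} The gradient bound and \eqref{eq:weighted} give $\jx^\nu|\phi_n|\le C(\jx/\rho_n)^{\theta\tau}$ on $B_{\rho_n}$. The integral of $|\cT(v_n,U)|$ over a dyadic shell of radius $r\le\rho_n$, or over $B_1$ if $r=1$, is therefore at most $Cr^{-\delta}(r/\rho_n)^{(2+\theta)\tau}$. Integration by parts gives
\[
 E_n-E(U)=\int\chi_{K\rho_n}\bigl(\cT(v_n,U)-\tfrac12F_n\phi_n\bigr)+O((K\rho_n)^{-\delta}).
\]
The term containing $F_n$ is $o(\rho_n^{-\delta})$, since $\|\phi_n\|_{L^2(B_{K\rho_n})}\le C(K\rho_n)^{1-\delta/2}$. Let $y$ be the solution of \eqref{eq:EF} that corresponds to a limit of $\rho_n^\nu v_n(\rho_n\cdot)$, and put $J(y)=\int_0^yj$. Because $(2+\theta)\tau>\delta$, we may let $n\to\infty$ and then $K\to\infty$, obtaining
\begin{equation}\label{eq:limitenergy}
 \rho_n^\delta(E_n-E(U))\to|\mathbb S^{N-1}|\int_\R\bigl(\tfrac12yj(y)-J(y)\bigr)e^{-\delta s}\,ds.
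\end{equation}
Put $\Pi=(y'^2-\delta yy'+2J(y))e^{-\delta s}$. By \eqref{eq:EF}, the integrand in \eqref{eq:limitenergy} equals $\Pi'/(2\delta)$. Clearly $\Pi(+\infty)=0$. As $s\to-\infty$, $y$ and $y'$ decay exponentially. Since $\delta^2<4j'(0)$, $\Pi$ is then comparable to $(y^2+y'^2)e^{-\delta s}$, and $|\Pi'|\le C|y|\Pi$. It follows that $\Pi(-\infty)>0$ unless $y\equiv0$.

So the limit in \eqref{eq:limitenergy} is negative unless $y\equiv0$. By hypothesis it is nonnegative, and hence $y\equiv0$. Thus $\rho_n=R_n$ for large $n$, and the limit is zero. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Countability of the ground states}

\begin{proposition}\label{prop:countable}
In cases (A), (C) and (D), there are at most countably many ground states.
\end{proposition}

\begin{proof}
Let $U_q$ be the regular radial solution of \eqref{eq:stat} with $U_q(0)=q$. Let $Q_k$ be the set of $q$ for which $U_q$ is a ground state with $U_q\le k\jx^{-a}$. It suffices to show that $Q=\bigcup_{k\in\mathbb N}Q_k$ is countable.

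\smallskip\noindent\emph{Step 1.} Let $q_0\in Q_k$ be an accumulation point of $Q_k$. We show that a neighborhood of $q_0$ lies in $Q$ and that $E(U_q)$ is constant on it. Write $U=U_{q_0}$ and choose the weights
\[
 (\varpi,\widetilde\varpi)=
 \begin{cases}
 (r^{-a},r^{-a-2})&\text{in cases (C) and (D)},\\
 (U,U^p)&\text{in case (A) with }p\ge2,\\
 (r^{-a},r^{-a})&\text{in case (A) with }p=1.
 \end{cases}
\]
For large $R$, on $r\ge R$ we have $U\le C\varpi$, $\varpi^p\le C\widetilde\varpi$ and $-\cL\varpi\ge c\widetilde\varpi$. In the second case the last inequality holds because $-\cL U=g(U)-Ug'(U)$.

Let $X$ be the Banach space of radial $C^2$ functions on $r\ge R$ with $|\phi|\le C\varpi$ and $|\Delta\phi|\le C\widetilde\varpi$. Let $\widetilde X$ be the space of continuous radial functions bounded by a multiple of $\widetilde\varpi$. The power series of $g$ shows that $V\mapsto(\Delta V+g(V),V(R))$ is analytic from a neighborhood of $U$ in $X$ to $\widetilde X\times\R$. Its derivative $\phi\mapsto(\cL\phi,\phi(R))$ is onto, by solving on annuli with the barrier $\varpi$. It is injective by the argument of Lemma~\ref{lem:exterior}. The analytic implicit function theorem gives solutions $V_A\in X$ of \eqref{eq:stat} with $V_A(R)=A$, for $A$ near $U(R)$.

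The argument of Lemma~\ref{lem:exterior} also gives $V_A>0$. Moreover $V_A'<0$, since $r^{N-1}V_A'$ is monotone, $V_A'(R)<0$ and $V_A\to0$. The function
\[
 \Theta(q)=U_q'(R)-V_{U_q(R)}'(R)
\]
is analytic near $q_0$. By Lemma~\ref{lem:exterior}, it vanishes at all nearby points of $Q_k$. Hence $\Theta\equiv0$, and $U_q$ is a fast ground state for all $q$ near $q_0$. Finally,
\[
 E(U_q)-E(U_{q'})=\int\cT(U_q,U_{q'})=O(|q-q'|^3),
\]
because $|U_q-U_{q'}|\le C|q-q'|\varpi$ on $r\ge R$ and $\varpi^{p+1}$ is integrable there. So the energy is constant.

\smallskip\noindent\emph{Step 2.} If $Q$ is uncountable, a point $q_0$ as in Step 1 exists. Put $E_0=E(U_{q_0})$. Let $q_1<q_0$ be the infimum of all $q$ such that $[q,q_0]\subset Q$ and the energy equals $E_0$ on this interval.

We have $q_1>0$. In case (A), this is because $g(q)>0$ for $q\in Q$. In cases (C) and (D), the identities of Pohozaev and Nehari give $\int(2NG(U_q)-(N-2)U_qg(U_q))=0$. Since $p\ne p_S$, the integrand has a strict sign when $q$ is small.

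Let $q_n\downarrow q_1$ and $U_n=U_{q_n}$, so that $\int|\nabla U_n|^2=NE_0$. We claim that the $q_n$ lie in one set $Q_k$. In case (A), the function $U_n'^2/2+G(U_n)$ decreases to zero. Thus $U_n(\rho)\ge\eps_0$ implies
\[
 NE_0\ge c\rho^{N-1}\int_0^{\eps_0}\sqrt{-2G(z)}\,dz.
\]
This bounds $\rho$, and Lemma~\ref{lem:tail} applies. In cases (C) and (D), the Cauchy--Schwarz inequality gives $U_n\le Cr^{-(N-2)/2}$. In case (D), Lemma~\ref{lem:tail} applies again, since $\nu<(N-2)/2$.

In case (C), Kaplan's argument from Lemma~\ref{lem:bounds} gives $U_n\le C\jx^{-\nu}$. By Lemma~\ref{lem:dichotomy}, the limit $U_{q_1}$ is a ground state, and its energy is $E_0$ by dominated convergence. It is not slow: otherwise Lemma~\ref{lem:slow}, with $E_n=E_0$ and with $R_n\to\infty$ chosen so that $R_n^\nu U_n(R_n)\le L/2$, gives a contradiction. Choose $R$ with $r^\nu U_{q_1}\le\eps_1/2$ for $r\ge R$. Suppose that $r^\nu U_n$ reaches $\eps_1$ at a first radius $\rho_n>R$ for infinitely many $n$. Then $\rho_n\to\infty$, and a limit of $\rho_n^\nu U_n(\rho_n\cdot)$ contradicts Lemma~\ref{lem:liouville}. So Lemma~\ref{lem:tail} applies in this case too, and the claim is proved.

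The limit $U_{q_1}$ is nonincreasing, nonzero and bounded by $k\jx^{-a}$. By uniqueness for the radial equation, it is positive and $U_{q_1}'<0$ for $r>0$. Thus $q_1\in Q_k$ is an accumulation point of $Q_k$. Step 1 at $q_1$ contradicts the definition of $q_1$.
\end{proof}

\section{Energy argument and convergence up to translations}\label{sec:quasi}

\begin{proposition}\label{prop:quasi}
Either $\omega=\{0\}$, or there is one ground state $U$ such that every element of $\omega$ has the form $U(|\cdot-\xi|)$, with $\xi$ in the convex hull of $\operatorname{supp}u_0$.
\end{proposition}

\begin{proof}
Let $S_t$ be the semiflow on $\omega$. By \eqref{eq:omega}, $E$ is continuous on $\omega$ and is the uniform limit of $E_\rho(\phi):=\int\chi_\rho^2e(\phi)$ as $\rho\to\infty$. Along any solution $V$,
\begin{equation}\label{eq:localenergy}
 \frac d{dt}E_\rho(V)\le-\frac12\int\chi_\rho^2V_t^2+2\int|\nabla\chi_\rho|^2|\nabla V|^2.
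\end{equation}
Letting $\rho\to\infty$, we see that $E(S_t\phi)<E(\phi)$ for $t>0$ unless $\phi$ is stationary.

We now use a standard chain recurrence argument; compare \cite{Benaim}. Suppose that $\phi_0\in\omega$ is not stationary. By Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:countable}, some $m\in(E(S_1\phi_0),E(\phi_0))$ is not the energy of a stationary element of $\omega$. By compactness there is $\eps>0$ such that
\[
 E(\phi)\le m+\eps\ \Longrightarrow\ E(S_1\phi)\le m-\eps\qquad(\phi\in\omega),
\]
and $E(S_1\phi_0)<m-\eps$, $E(\phi_0)>m+\eps$. Fix $\rho$ with $|E-E_\rho|\le\eps/2$ on $\omega$. For all large $t$, the inequality $E_\rho(v(\cdot,t))\le m$ implies $E_\rho(v(\cdot,t+1))\le m$; otherwise a limit would contradict the displayed implication. Since $S_1\phi_0\in\omega$, there is $t_0$ with $E_\rho(v(\cdot,t_0+n))\le m$ for all $n\in\mathbb N$. Every element of $\omega$ has the form $S_s\phi$, where $0\le s\le1$ and $\phi$ is a limit along this sequence. Hence $E\le m+\eps/2$ on $\omega$, a contradiction.

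So $\omega$ consists of stationary solutions. The function $\phi\mapsto\max\phi$ is continuous on the connected set $\omega$ and takes countably many values. It is therefore constant, and it determines the profile.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:center}, we assume that $\omega\ne\{0\}$. The matrix $\int\nabla U\otimes\nabla\chi$ is a positive multiple of the identity. By the implicit function theorem, there is a bounded $C^1$ function $\xi(t)$, defined for large $t$, such that
\begin{equation}\label{eq:modulation}
 \widetilde v(y,t):=v(y+\xi(t),t)\to U(|y|)\ \text{ in }C^2_{\loc},\qquad\int\widetilde v\,\nabla\chi=0.
\end{equation}
Put $c_0=0$ if $U$ is fast and $c_0=p\lambda_0$ if $U$ is slow.

\begin{proposition}\label{prop:potential}
For each $\eps>0$ there are $R,\eta,T>0$ such that
\[
 g'(z)\le(c_0+\eps)|x|^{-2}
\]
whenever $t\ge T$, $R\le|x|\le\eta\sqrt t$, $z\in I_0$ and $z\le v(x,t)$.
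\end{proposition}

\begin{proof}
Case (A) is immediate. In the other cases $g'\le0$ on the negative part of $I_0$, so case (D) follows from Proposition~\ref{prop:super}. In case (C) we must show that the upper limit of $|x|^\nu v$, as $|x|\to\infty$ and $|x|/\sqrt t\to0$, is at most $0$ if $U$ is fast and at most $L$ if $U$ is slow.

\smallskip\noindent\emph{Step 1.} Let $U$ be fast and $0<\eps\le\eps_1$. Choose $R$ such that $|x|^\nu\phi\le\eps/2$ for $|x|\ge R$ and $\phi\in\omega$. Let $\rho(t)\le\infty$ be the least radius $|x|\ge R$ at which $|x|^\nu v(x,t)\ge\eps$. Then $\rho(t)\to\infty$. Suppose that $\rho(t_n)\le\sqrt{t_n}/n$ with $t_n\to\infty$.

We use the doubling argument of \cite{PQS}. If $\rho(t)<\rho(t_n)/2$ for some $t$ with $|t-t_n|\le n\rho(t_n)^2$, replace $t_n$ by $t$, and repeat. This stops after finitely many steps and changes $t_n$ by at most $2t_n/n$. We may thus assume that $\rho_n:=\rho(t_n)=o(\sqrt{t_n})$ and $\rho(t)\ge\rho_n/2$ for $|t-t_n|\le n\rho_n^2$. By Lemma~\ref{lem:bounds} and \eqref{eq:mono}, a subsequence of $\rho_n^\nu v(\rho_nx,t_n+\rho_n^2t)$ converges to a function $V$ as in Lemma~\ref{lem:liouville}. But $V(\cdot,0)=\eps$ on $|x|=1$, a contradiction. Hence $\rho(t)\ge\eta\sqrt t$ for some $\eta>0$ and all large $t$.

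\smallskip\noindent\emph{Step 2.} Let $U$ be slow. Define
\[
 \widehat E(t)=E_{\sqrt t}(v(\cdot,t))-E(U)+C_1t^{-\delta/2},\qquad d(t)=\|v_t\|_{L^2(B_{\sqrt t/2})}.
\]
By \eqref{eq:scale}, the last term in \eqref{eq:localenergy} and the term coming from the moving cutoff are $O(t^{-1-\delta/2})$. So $\widehat E'\le-d^2/2$ if $C_1$ is large. Dominated convergence gives $\widehat E\to0$, and hence $\widehat E\ge0$. If $R_n\to\infty$, $R_n=o(\sqrt{t_n})$ and $d(t_n)=o(R_n^{-1-\delta/2})$, then Lemma~\ref{lem:slow} applies to $v_n=\widetilde v(\cdot,t_n)$ and $E_n=E_{\sqrt{t_n}}(v(\cdot,t_n))$.

There are $K,c>0$ such that, for large $t$,
\[
 \widehat E\ge Kt^{-\delta/2}\ \Longrightarrow\ d^2\ge c\widehat E^{1+2/\delta}.
\]
Otherwise we could apply Lemma~\ref{lem:slow} with $R_n=\widehat E(t_n)^{-1/\delta}$, although $R_n^\delta(E_n-E(U))\to1$. Thus $\widehat E^{-2/\delta}$ grows at least linearly whenever it is below $K^{-2/\delta}t$. It follows that $\widehat E\le Ct^{-\delta/2}$.

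Suppose now that $|x_n|^\nu v(x_n,t_n)\ge L+\eps$, where $|x_n|\to\infty$ and $|x_n|=o(\sqrt{t_n})$. Put $R_n=2|x_n|$. By \eqref{eq:scale}, the same inequality with $\eps/2$ holds at $x_n$ on an interval $[t_n,t_n+cR_n^2]$. The integral of $d^2$ over this interval is $O(t_n^{-\delta/2})=o(R_n^{-\delta})$. So it contains a time at which $d=o(R_n^{-1-\delta/2})$. Applying Lemma~\ref{lem:slow} at these times gives a contradiction.
\end{proof}

\section{Convergence of the center}\label{sec:center}

Put $k=N-1$ if $U$ is fast and $k=\nu+1$ if $U$ is slow. Then
\begin{equation}\label{eq:Udecay}
 |U'(r)|\le Cr^{-k},\qquad\int_{\rho/2<|x|<\rho}|D^2U|\le C\rho^{N-1-k}\quad(\rho\ge1).
\end{equation}
For slow $U$ this follows from interior estimates. For fast $U$ it follows from the radial equation and $g(U)\in L^1$. The latter holds in cases (C) and (D) because $pa>N$, and in case (A) because $r^{N-1}U'$ is negative and eventually increasing. We also have
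\begin{equation}\label{eq:range}
 N-1-\sigma(\sigma+N-2)>c_0\qquad(-k<\sigma<k+2-N).
\end{equation}
Fix $\sigma$ in this interval with $\sigma>1-\nu$. This is possible, since $\delta>0$ in the slow case. Put $\delta_1=(\sigma+\nu-1)/2>0$.

\begin{lemma}\label{lem:ancient}
Let $\mathbf b\in L^\infty((-\infty,0);\R^N)$, and let $z$ be a continuous mean-free weak solution of
\[
 z_s=\cL z+\mathbf b(s)\cdot\nabla U\qquad(s\le0),
\]
with $\int z\nabla\chi=0$ and $\|z(r\,\cdot,s)\|_{L^2(\mathbb S^{N-1})}\le C(1+r)^\sigma$. Then $z\equiv0$.
\end{lemma}

\begin{proof}
Put $\widehat z=z-\bigl(\int_0^s\mathbf b\bigr)\cdot\nabla U$, so that $\widehat z_s=\cL\widehat z$. We first show that $\widehat z$ is a polynomial in $s$; for the heat equation, results of this kind are in \cite{LinZhang,CM}. Let $\psi\in C_c^\infty$ be mean-free, and let $n=N+3$. For $\tau>0$,
\[
 \int\partial_s^n\widehat z(\cdot,s)\,\psi=\int\widehat z(\cdot,s-\tau)\,e^{\tau\cL}\cL^n\psi.
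\]
By Lemma~\ref{lem:form}, $\cL$ is nonpositive on the invariant subspace of mean-free functions in $L^2$. The spectral theorem gives $\|e^{\tau\cL}\cL^n\psi\|_{L^2}\le C\tau^{-n}$. For fixed $s$ and large $\tau$, the norm of $\widehat z(\cdot,s-\tau)$ in $L^2(B_{\tau^2})$ is at most $C\tau^{N+2}$. Outside $B_{\tau^2}$, we have $|e^{\tau\cL}\cL^n\psi|\le Ce^{C\tau-|y|^2/(8\tau)}$. Letting $\tau\to\infty$, we obtain $\partial_s^n\widehat z=0$.

Since $\widehat z$ grows at most linearly in $s$, it is affine in $s$. Pairing with $\nabla\chi$ shows that $\mathbf b$ is constant. Then $z$ is affine and bounded in $s$, so it is independent of $s$, and $\cL z=-\mathbf b\cdot\nabla U$. By \eqref{eq:Udecay},
\[
 \int\chi_\rho(\mathbf b\cdot\nabla U)^2=-\int z\,\cL(\chi_\rho\,\mathbf b\cdot\nabla U)=O(\rho^{\sigma+N-2-k})\to0.
\]
Thus $\mathbf b=0$ and $\cL z=0$.

Let $Z(r)=\|z(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}$. Where $Z>0$, the Poincar\'e inequality on the sphere gives
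\[
 Z''+\frac{N-1}rZ'-\frac{N-1}{r^2}Z+g'(U)Z\ge0.
\]
Choose $\beta\in((N-2)/2,k)$ and $\sigma'\in(\sigma,k+2-N)$. By \eqref{eq:range}, $r^{-\beta}$ and $r^{\sigma'}$ are strict supersolutions for large $r$. Comparing with $Cr^{-\beta}+\eps r^{\sigma'}$ and letting $\eps\to0$, we get $Z\le Cr^{-\beta}$. Lemma~\ref{lem:form} now gives $z=0$.
\end{proof}

\begin{proposition}\label{prop:center}
We have $|\xi'(t)|\le Ct^{-1-\delta_1}$ for all large $t$.
\end{proposition}

\begin{proof}
Let $\bar v$ be the spherical mean of $\widetilde v$. Put $z=\widetilde v-\bar v$ and $Z(r,t)=\|z(r\,\cdot,t)\|_{L^2(\mathbb S^{N-1})}$. If $\mathcal P$ denotes subtraction of the spherical mean, then
\begin{equation}\label{eq:z}
 z_t=\Delta z+\mathcal P\bigl[g(\widetilde v)-g(\bar v)\bigr]+\mathcal P[\xi'\cdot\nabla\widetilde v].
\end{equation}
Pair this equation with $\nabla\chi$ and use \eqref{eq:modulation}. We obtain
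\begin{equation}\label{eq:speed}
 |\xi'(t)|\le C\max_{r\le1}Z(r,t).
\end{equation}

\smallskip\noindent\emph{Step 1.} Fix $\eps>0$ with $N-1-\sigma(\sigma+N-2)\ge c_0+3\eps$. Multiply \eqref{eq:z} by $z$ and integrate over the sphere. By Proposition~\ref{prop:potential} and \eqref{eq:scale}, there are $R\ge1$, $\eta<1/2$ and $T$ such that, where $Z>0$,
\[
 Z_t\le Z_{rr}+\frac{N-1}rZ_r-\frac{N-1-c_0-\eps}{r^2}Z+C|\xi'|r^{-1-\nu}
 \qquad(R\le r\le\eta\sqrt t,\ t\ge T).
\]
Decrease $\eta$ so that $(1+\delta_1)\eta^2\le\eps$, and take $T\ge R^2/\eta^2$.

On $r=\eta\sqrt t$, we have $Z\le Cr^{-1-\nu}\le Ct^{-1-\delta_1}r^\sigma$. Indeed, by \eqref{eq:mono}, the value of $\widetilde v$ at any point of this sphere is at most its value at a point within bounded distance of any other given point of the sphere. So \eqref{eq:scale} bounds the oscillation. Define
\[
 m(t)=t^{1+\delta_1}\max_{r\le R}Z(r,t),\qquad m^*(t)=1+\max_{[T,t]}m.
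\]
On $[T,t_1]$, use the barrier $\Phi=C_1m^*(t_1)t^{-1-\delta_1}r^\sigma$. The linear parabolic operator above, applied to $\Phi$, is at least $\eps\Phi/r^2$. For large $C_1$ this dominates the source term, by \eqref{eq:speed} and $\sigma>1-\nu$. Comparison gives
\begin{equation}\label{eq:Zbound}
 Z(r,t)\le Cm^*(t)t^{-1-\delta_1}(1+r)^\sigma\qquad(0\le r\le\eta\sqrt t,\ t\ge T).
\end{equation}

\smallskip\noindent\emph{Step 2.} Suppose that $m$ is unbounded. Choose $t_n\to\infty$ with $m(t_n)=m^*(t_n)-1\to\infty$, and put $\lambda_n=\max_{r\le R}Z(r,t_n)$. For $s\le0$, define
\[
 z_n(y,s)=z(y,t_n+s)/\lambda_n,\qquad\mathbf b_n(s)=\xi'(t_n+s)/\lambda_n.
\]
By \eqref{eq:speed} and \eqref{eq:Zbound}, on every compact set and for large $n$, we have $|\mathbf b_n|\le C$, and the spherical norms of $z_n$ are at most $C(1+r)^\sigma$. The constant does not depend on the compact set.

The quotient $(g(\widetilde v)-g(\bar v))/z$ tends to $g'(U)$ locally uniformly. The spherical means subtracted in \eqref{eq:z}, divided by $\lambda_n$, are locally bounded. By interior estimates, a subsequence of $z_n$ converges locally uniformly on $\R^N\times(-\infty,0]$, while $\mathbf b_n$ converges weakly-$*$. The limit satisfies the hypotheses of Lemma~\ref{lem:ancient}. It is nonzero at $s=0$ by the choice of $\lambda_n$, a contradiction. So $m$ is bounded, and \eqref{eq:speed} completes the proof.
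\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega=\{0\}$, then (i) holds locally uniformly. Otherwise $\xi(t)$ converges to a point $x_0$ by Proposition~\ref{prop:center}. Then \eqref{eq:modulation} and Proposition~\ref{prop:quasi} give (ii) locally uniformly. The assertions on uniform convergence follow from \eqref{eq:rough} and, when $\gamma=0$, from $u\ge0$.
\end{proof}

\section{Sharp thresholds}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that $\gamma_1=\gamma_2=\gamma$. The limits $\phi_i$ of $u_i-\gamma$ are then translates of ground states, with $\phi_1\le\phi_2$.

We first show that $\phi_1=\phi_2$. Otherwise $\phi_1<\phi_2$ by the strong maximum principle, so $\max\phi_1<\max\phi_2$. If $\phi_1$ were slow, then $\phi_2$ would be slow too, and the two profiles would coincide. Hence $\phi_1$ is fast. The set of $\mathbf e\in\R^N$ with $\phi_1(\cdot+\mathbf e)\le\phi_2$ is closed and nonempty. At each of its points the inequality is strict, so the set is open by Lemma~\ref{lem:exterior}. It is therefore all of $\R^N$, which contradicts the decay of $\phi_2$.

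After a translation, the common limit is a ground state $U$. We claim that $\cQ$ takes a negative value on $C_c^\infty(\R^N)$. Put $\psi=|\partial_1U|$. Then $\cQ(\chi_\rho\psi)=\int|\nabla\chi_\rho|^2\psi^2\to0$. If $\cQ$ were nonnegative, the Cauchy--Schwarz inequality for $\cQ$ would give $\cL\psi=0$ weakly. This is impossible, since $\psi$ is nonnegative, nonzero, and vanishes on a hyperplane.

Hence $\cL$ has a positive principal Dirichlet eigenvalue on some ball. The function $u_2-u_1$ is positive for $t>0$, and it solves a linear equation whose potential tends to $g'(U)$ uniformly on that ball. Comparison with the eigenfunction shows that it grows exponentially. This contradicts its boundedness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.
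\bibitem{Benaim} M. Bena\"im, Dynamics of stochastic approximation algorithms, in \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer, 1999.
\bibitem{BS} S. Blatt and M. Struwe, Well-posedness of the supercritical Lane--Emden heat flow in Morrey spaces, arXiv:1511.07685.
\bibitem{BJP} J. Busca, M. A. Jendoubi and P. Pol\'a\v cik, Convergence to equilibrium for semilinear parabolic problems in $\R^N$, \emph{Comm. Partial Differential Equations} 27 (2002), 1793--1814.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Optimal bounds for ancient caloric functions, \emph{Duke Math. J.} 170 (2021).
\bibitem{DM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, \emph{J. Eur. Math. Soc.} 12 (2010), 279--312.
\bibitem{DP} Y. Du and P. Pol\'a\v cik, Locally uniform convergence to an equilibrium for nonlinear parabolic equations on $\R^N$, \emph{Indiana Univ. Math. J.} 64 (2015), 787--824.
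\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.
\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.
\bibitem{Jones} C. K. R. T. Jones, Spherically symmetric solutions of a reaction-diffusion equation, \emph{J. Differential Equations} 49 (1983), 142--169; Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, \emph{Rocky Mountain J. Math.} 13 (1983), 355--364.
\bibitem{Kaplan} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.
\bibitem{LinZhang} F. Lin and Q. S. Zhang, On ancient solutions of the heat equation, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{LZ} B. Lou and M. Zhou, Convergence of solutions of the porous medium equation with reactions, arXiv:2211.00001.
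\bibitem{MZ} C. B. Muratov and X. Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 915--944.
\bibitem{Pol} P. Pol\'a\v cik, Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 69--97.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.
\bibitem{PY} P. Pol\'a\v cik and E. Yanagida, On bounded and unbounded global solutions of a supercritical semilinear heat equation, \emph{Math. Ann.} 327 (2003), 745--771.
\bibitem{Quittner} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.
\bibitem{Res} D. Restrepo, Convergence of semilinear parabolic flows with general initial data, arXiv:2603.00748.
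\bibitem{Simon} L. Simon, Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{Souplet} Ph. Souplet, Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\R^n$, arXiv:1604.01667.
\bibitem{Terracini} S. Terracini, On positive entire solutions to a class of equations with a singular coefficient and critical exponent, \emph{Adv. Differential Equations} 1 (1996), 241--264.
\bibitem{Zhou} M. Zhou, Convergence for the porous medium equation with combustion in higher dimensions, arXiv:2607.23429.
\bibitem{Zlatos} A. Zlato\v s, Sharp transition between extinction and propagation of reaction, \emph{J. Amer. Math. Soc.} 19 (2006), 251--263.
\end{thebibliography}

\end{document}
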